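\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\PP{\mathcal P}
\def\C{\mathscr C}

\begin{document}

\title[Counting the components of a fractal square]{A short proof of the criterion for a fractal square to have finitely many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiao proved that two finite graphs decide whether a disconnected fractal square has finitely many connected components, and that the number of components is never countably infinite. We give one short proof of both results. The graphs are replaced by a sequence of partitions, and a pigeonhole argument on a shortest vertical run of digits shows that, if there are at most countably many components, this sequence is constant from the second step on.
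\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and notation}

By a theorem of Hata~\cite{Hata}, the connectedness of a self-similar set can be read from a finite graph. For fractal squares, much is also known in the disconnected case. Lau, Luo and Rao~\cite{LLR} classified these sets by the shape of their components, and Luo, Rao and Xiong~\cite{LRX} showed that every component is locally connected. The survey~\cite{LR} describes further work.

Let $N\geqslant 2$ be an integer and let $\varnothing\neq\D\subset\{0,\ldots,N-1\}^2$. Put $\varphi_d(x)=(x+d)/N$ for $d\in\D$. The \emph{fractal square} with digit set $\D$ is the unique non-empty compact set $F$ such that
\[
F=\bigcup_{d\in\D}\varphi_d(F)=\frac{F+\D}{N}.
\]
It lies in the unit square $Q=[0,1]^2$.

Xiao~\cite{Xiao} found a criterion for $F$ to have finitely many components. The difficult half is its necessity, which says that a finite number of components is always visible at one fixed level of the construction. Liang, Miao and Ruan~\cite{LMR} studied related questions for Bedford--McMullen sets. Conner, Kent, Luo and Yang~\cite[Theorem~2.6]{CKLY} proved a version of the sufficiency in terms of the usual approximations of $F$ by squares, but that result does not bound the level. The only earlier proof of the necessity that we know is Xiao's. It orders the pieces of $F$ from left to right at two levels, compares two graphs over each \emph{pillar} (maximal vertical run of digits), and lifts paths from one graph to the other. A separate argument excludes a countable infinity of components.

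We keep three ideas from~\cite{Xiao}: a component confined to a corner is reproduced in extreme cells; the outermost components meet their own vertical translates; and a shortest pillar, whose translates cover all the others, carries at most two components. These facts are given short proofs in Section~3. The main change is that a pigeonhole argument (Proposition~\ref{prop:pigeon}) replaces the comparison of graphs and the lifting of paths. No ordering of the pieces is needed, and the finite and countable cases are treated together. From the literature we use only two standard facts of topology, stated in Section~3.

We use the following notation.
\begin{itemize}
\item $\C(X)$ is the set of connected components of a space or graph $X$, and $\#$ denotes cardinality. \emph{Clopen} means relatively closed and open.
\item For a family $\A$ of subsets of $\R^2$ and $P\subset\Z^2$, we write $\A+P$ for the family $\{A+p: A\in\A,\ p\in P\}$.
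\end{itemize}

\subsection{The graphs and the results}

\begin{de}
Let $\A$ be a finite family of non-empty compact sets. Its \emph{intersection graph} has the members of $\A$ as vertices, two of them being adjacent when they meet. The union of the members in one component of this graph is a \emph{cluster}. We denote the set of clusters by $[\A]$.
\end{de}

The clusters are compact and pairwise disjoint, so they partition $\bigcup\A$ into clopen sets. Define partitions of $F$ by
\begin{equation}\label{eq:rec}
\PP_0=\{F\},\qquad
\PP_{n+1}=\big[\{\varphi_d(A): d\in\D,\ A\in\PP_n\}\big]=\tfrac1N[\PP_n+\D].
\end{equation}

The objects of~\cite{Xiao} are the first steps of this recursion. The \emph{components of $\D$} are those of the intersection graph of $\{\varphi_d(F)\}$, and the clusters $F_1,\ldots,F_m$ form $\PP_1$. The \emph{level-1 graph} $G_F$ is the intersection graph of $\{\varphi_d(F_i)\}$, and its clusters $F_1^*,\ldots,F_M^*$ form $\PP_2$. The \emph{level-2 graph} $G'_F$ is the intersection graph of $\{\varphi_d(F_j^*)\}$. Thus
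\begin{equation}\label{eq:dict}
\#\C(\D)=\#\PP_1,\qquad \#\C(G_F)=\#\PP_2,\qquad \#\C(G'_F)=\#\PP_3.
\end{equation}

We prove the following three results, which are Theorems~1.4, 1.6 and~1.7 of~\cite{Xiao}. The second is the main one.

\begin{theorem}\label{thm:1}
The equalities $\#\C(F)=\#\C(\D)$ and $\#\C(G_F)=\#\C(\D)$ are equivalent.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $F$ be a disconnected fractal square. Then $\C(F)$ is finite if and only if $\#\C(G_F)=\#\C(G'_F)$, and in that case $\#\C(F)=\#\C(G_F)$.
\end{theorem}

\begin{theorem}\label{thm:3}
No fractal square has a countably infinite number of components.
\end{theorem}

Section~2 proves Theorem~\ref{thm:1} and the sufficiency in Theorem~\ref{thm:2}. Section~3 contains the plane geometry. The proofs are completed in Section~4, and Section~5 adds some remarks.

\section{Proof of Theorem~\ref{thm:1}}

Write $\A\preceq\B$ if every member of $\A$ is contained in a member of $\B$. Enlarging sets preserves their intersections, so
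\begin{equation}\label{eq:mono}
\A\preceq\B\quad\Longrightarrow\quad[\A]\preceq[\B].
\end{equation}
If $\A\preceq\B$ are finite partitions of the same set, then $\#\A\geqslant\#\B$, with equality only when $\A=\B$. The next lemma is the usual argument for Hata's criterion, applied to a partition.

\begin{lemma}\label{lem:stop}
For every $n\geqslant0$ we have $\PP_{n+1}\preceq\PP_n$ and $\#\PP_n\leqslant\#\PP_{n+1}\leqslant\#\C(F)$. If $\#\PP_n=\#\PP_{n+1}$, then $\PP_n=\C(F)$.
\end{lemma}

\begin{proof}
Clearly $\PP_1\preceq\PP_0$, and induction using \eqref{eq:rec} and \eqref{eq:mono} gives $\PP_{n+1}\preceq\PP_n$. The members of these partitions are clopen, hence unions of components. This proves the inequalities.

Call a set \emph{$\varepsilon$-connected} if any two of its points are joined by a finite sequence in the set with steps of length at most $\varepsilon$. The set $F$ is $\sqrt2$-connected, each $\varphi_d$ divides $\varepsilon$ by $N$, and a cluster of $\varepsilon$-connected sets is $\varepsilon$-connected. Hence the members of $\PP_k$ are $\sqrt2N^{-k}$-connected.

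If $\#\PP_n=\#\PP_{n+1}$, then $\PP_n=\PP_{n+1}$, and \eqref{eq:rec} gives $\PP_k=\PP_n$ for all $k\geqslant n$. Each member of $\PP_n$ is then compact and $\varepsilon$-connected for every $\varepsilon>0$, so it is connected. Being clopen, it is a component.
\end{proof}

In view of \eqref{eq:dict}, the case $n=1$ proves Theorem~\ref{thm:1}. The case $n=2$ proves all of Theorem~\ref{thm:2} except the ``only if'' part.

\section{A study of the shortest pillar}

We recall two standard facts. The first holds because components and quasi-components of a compact Hausdorff space coincide~\cite[Theorem~6.1.23]{Eng}.

\begin{fact}\label{fact:clopen}
If a component of a compact metric space misses a closed set $Z$, then it lies in a clopen set that misses $Z$.
\end{fact}

\begin{fact}\label{fact:cross}
Let $p_1,p_2,p_3,p_4$ occur in this cyclic order on $\partial Q$, where consecutive points may coincide. If $A,B\subset Q$ are compact and connected, $p_1,p_3\in A$ and $p_2,p_4\in B$, then $A\cap B\neq\varnothing$.
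\end{fact}

Indeed, if $A\cap B=\varnothing$, the four points are distinct, and a homeomorphism of $Q$ moves them to the midpoints of the sides. Disjoint connected open neighborhoods of $A$ and $B$ in $Q$ then contain disjoint paths, one from left to right and one from bottom to top. Two such paths always meet~\cite[Lemma~2]{Mae}.

\medskip
\emph{Throughout this section, $F$ is disconnected and $\C(F)$ is at most countable.} Put $e=(0,1)$. Note that the symmetries of $Q$ carry fractal squares to fractal squares and preserve the numbers $\#\PP_n$.

\begin{lemma}\label{lem:corner}
A component $C$ of $F$ that misses one of the vertical sides of $Q$ meets both $F+e$ and $F-e$. In particular, it meets the top and the bottom of $Q$.
\end{lemma}

\begin{proof}
Suppose not. After reflections, $C$ misses the right side and $F+e$. By Fact~\ref{fact:clopen}, so does some clopen set $A$ with $C\subset A\subset F$. As $F$ is disconnected, we can make $A$ miss a point of $F\setminus C$ as well. Since $F\subset Q$,
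\begin{equation}\label{eq:lex}
A\cap(F+v)=\varnothing\quad\text{for all $v\in\Z^2$ with $v>0$ in the lexicographic order.}
\end{equation}

Let $U$ be any non-empty clopen subset of $F$. For each $n$, the set $F$ is a finite union of \emph{cells} $N^{-n}(F+w)$ with $w\in\Z^2$. Take $n$ so large that every cell lies in $U$ or in $F\setminus U$. Among the cells in $U$, choose the one with lexicographically least $w$. By \eqref{eq:lex}, the set $N^{-n}(A+w)$ misses all the other cells. It is therefore clopen in $F$, and it is a non-empty proper subset of $U$.

So every non-empty clopen set splits into two non-empty clopen sets. Splitting repeatedly, we attach a nested sequence of clopen sets to each infinite binary word. The intersections of these sequences are non-empty, pairwise disjoint unions of components. Hence $\C(F)$ is uncountable, a contradiction.
\end{proof}

Suppose that some component $C$ meets both vertical sides. By Fact~\ref{fact:cross}, no other component meets both horizontal sides. The other components therefore meet both vertical sides, by Lemma~\ref{lem:corner}. Since there is at least one of them, $C$ cannot meet both horizontal sides either. Exchanging the coordinates in this case, we may assume from now on that no component meets both vertical sides. Lemma~\ref{lem:corner} then gives:
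\begin{equation}\label{eq:vert}
\text{every component meets $F+e$ and $F-e$, and so has height $1$.}
\end{equation}

\begin{lemma}\label{lem:side}
At most one component $L$ of $F$ meets the left side of $Q$, and it satisfies $L\cap(L+e)\neq\varnothing$. The same holds for the right side.
\end{lemma}

\begin{proof}
Let $T=\{t:(t,0)\in F\text{ and }(t,1)\in F\}$. By \eqref{eq:vert}, every component contains a point of $T\times\{0\}$ and a point of $T\times\{1\}$. Put $s=\min T$.

Suppose that a component $L$ contains a point $p$ of the left side, and choose $t\in T$ with $(t,0)\in L$. The component of $(s,0)$ contains a point $q$ of the top side. The points $p,(s,0),(t,0),q$ are in cyclic order, so Fact~\ref{fact:cross} gives $(s,0)\in L$. This determines $L$. Exchanging top and bottom gives $(s,1)\in L$, and hence $(s,1)\in L\cap(L+e)$. For the right side, use $\max T$.
\end{proof}

\begin{prop}\label{prop:pillar}
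There is a finite set $P\subset\Z^2$ such that $\D$ is a union of translates of $P$, and $F+P$ has no three pairwise disjoint non-empty clopen subsets.
\end{prop}

\begin{proof}
A \emph{pillar} is a maximal subset of $\D$ of the form $\{u,u+e,\ldots,u+(h-1)e\}$. Choose one with $h$ least, and write it as $u+P$ with $P=\{0,e,\ldots,(h-1)e\}$. Every pillar is a union of (possibly overlapping) translates of $P$, and hence so is $\D$.

If $h=N$, then $F=K\times[0,1]$, where $K$ is a point, $[0,1]$ or a Cantor set. Our standing assumption excludes all three, so $h<N$.

Let $U$ be a non-empty clopen subset of $F+P$, and suppose that $U\subset(0,1)\times\R$. Then $U+u$ misses $F+d$ for every digit $d$ outside the column of $u$. It also misses $F+d$ for every digit $d\notin u+P$ in that column, because $u-e$ and $u+he$ are not digits. Hence $(U+u)/N$ is clopen in $F$ and contains a component of $F$. Its height is at most $h/N<1$, contrary to \eqref{eq:vert}.

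Thus $U$ meets $L+P$ or $R+P$, where $L$ and $R$ are the components of $F$ meeting the left and right sides of $Q$ (taken empty if there is none). These two sets are connected by Lemma~\ref{lem:side}, so $U$ contains any of them that it meets. Among three such sets $U$, two must therefore intersect.
\end{proof}

\section{Proof of Theorems~\ref{thm:2} and~\ref{thm:3}}

\begin{prop}\label{prop:pigeon}
If there is a set $P$ as in Proposition~\ref{prop:pillar}, then $\PP_2=\PP_3$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:stop} and \eqref{eq:mono},
\[
[\PP_2+P]\preceq[\PP_1+P]\preceq[\PP_0+P].
\]
These are three partitions of $F+P$ into clopen sets, and each has one or two members. Hence $[\PP_n+P]=[\PP_{n+1}+P]$ for $n=0$ or $n=1$. For every translate $P'\subset\D$ of $P$, it follows that
\[
\PP_n+P'\preceq[\PP_n+P']=[\PP_{n+1}+P']\preceq[\PP_{n+1}+\D].
\]
These translates cover $\D$, so $\PP_n+\D\preceq[\PP_{n+1}+\D]$. Taking clusters and dividing by $N$, we get $\PP_{n+1}\preceq\PP_{n+2}$. The reverse relation holds by Lemma~\ref{lem:stop}, so $\PP_{n+1}=\PP_{n+2}$. For either value of $n$, the recursion \eqref{eq:rec} now gives $\PP_2=\PP_3$.
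\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:2} and~\ref{thm:3}]
Let $F$ be disconnected with at most countably many components. Propositions~\ref{prop:pillar} and~\ref{prop:pigeon} give $\PP_2=\PP_3$. By \eqref{eq:dict}, this means $\#\C(G_F)=\#\C(G'_F)$, which is the part of Theorem~\ref{thm:2} left open in Section~2. By Lemma~\ref{lem:stop}, $\C(F)=\PP_2$ is finite, which proves Theorem~\ref{thm:3}.
\end{proof}

\section{Further remarks}

\begin{remark}
The level cannot be lowered: \cite[Example~3.1]{Xiao} has $\#\PP_1=3$ and $\#\PP_2=\#\PP_3=4$.
\end{remark}

\begin{remark}
Lemma~\ref{lem:stop} and Proposition~\ref{prop:pigeon} do not depend on the dimension. For a fractal cube, the same pigeonhole argument shows that $\PP_r=\C(F)$ whenever $\D$ is a union of translates of a set $P$ for which $F+P$ has at most $r$ components. The plane is needed only to obtain $r=2$. We do not settle the question, raised in~\cite{Xiao}, of whether Theorem~\ref{thm:2} holds in higher dimensions.
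\end{remark}

\end{document}
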